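\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tord}{tord}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Polar arcs and bi-Lipschitz triviality of mixed polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when deformations of a two-variable mixed polynomial on or above its Newton diagram preserve the bi-Lipschitz type of its zero set. Medeiros, Sampaio and Sanchez Quiceno stated that they always do for semi-radially weighted homogeneous polynomials. We show that this fails, even on open sets of such polynomials, and we prove the exact replacement. For each radial polynomial with weights $(p,q)$ and an isolated singularity, the least excess of degree that forces triviality is $0$, $|p-q|-1$ or $|p-q|$, and we say which.

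For nice inner non-degenerate polynomials with any number of edges, we characterise those whose small deformations are all trivial. Under a generic Morse condition, we prove that a given family is ambient trivial if and only if it is outer trivial, and that this happens if and only if the total contact of its real polar arcs is constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mixed polynomial on $\C^2$ is a polynomial in $u,\bar u,v,\bar v$. Oka \cite{Oka} introduced Newton polygon methods for these maps. Ara\'ujo dos Santos, Bode and Sanchez Quiceno \cite{ABS} described the link of $V(f)=f^{-1}(0)$ when $f$ is inner non-degenerate (IND) and nice. Espinel Leal and Sanchez Quiceno \cite{ES} showed that the link of an IND polynomial is unchanged by terms above its diagram $\Gamma$, and by small terms on $\Gamma$.

Less is known about the metric type of $V(f)$. For weighted homogeneous germs, Fernandes and Ruas \cite{FR} obtained bi-Lipschitz triviality when the degree is raised by the difference of the extreme weights. Fernandes and Soares \cite{FS} gave sufficient conditions in terms of Newton filtrations. Kerner and Mendes \cite{KM} constructed trivialisations with controlled regularity when a certain obstruction locus is a point, and Rabelo \cite{Rab} studied mixed Pham--Brieskorn polynomials.

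The closest work is that of Medeiros, Sampaio and Sanchez Quiceno. Their Theorem 1.1 in \cite{MSS} concerns a semi-radial $f$ of type $(P;d)$. It asserts that $f+\eps\theta$ is ambient bi-Lipschitz $V$-trivial for all $\eps$ if $d(P;\theta)>d$, and for small $\eps$ if $d(P;\theta)=d$. This statement needs a correction. Take
\begin{equation}\label{counter}
f=|u|^2-|v|^6+\rmi|v|^4\im(v^2),\qquad \theta=\rmi|v|^4\re u,
\end{equation}
which have degrees $6$ and $7$ for $P=(3,1)$. The area of $V(f+\eps\theta)$ in the ball of radius $r$ has order $r^4$ for $\eps=0$ and $r^3$ for $\eps\neq0$ (Example \ref{ex1}). So even the inner Lipschitz type changes. This leads to two questions, the second of which is the exact form of Question $\mathcal Q_1$ of \cite{MSS}.
\begin{itemize}
\item[(A)] \emph{For a given radial $f$, from which degree on are all deformations trivial?}
\item[(B)] \emph{For which IND polynomials $f$, and which $\theta$ on or above $\Gamma$, is $f+\eps\theta$ trivial?}
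\end{itemize}

The answers depend on the critical points of an angle function. Let $f$ be nice and IND (see Subsection \ref{sub:diag}; semi-radial polynomials are the case of one edge). An edge $\Delta$ of $\Gamma$ with coprime weights $(p,q)$ is \textbf{thin} if $p\ne q$. When discussing a thin edge we interchange $u$ and $v$ if necessary, so that $k=p/q>1$. Two thin edges are \textbf{on the same side} if the interchange is needed for both or for neither.

The equation $f_\Delta(w,\rme^{\rmi t})=0$ defines a link $L_\Delta$ in $\C\times\R/2\pi\mathbb Z$. We call the critical points of $t|_{L_\Delta}$ \textbf{polar points}, and we call $f$ \textbf{Morse} if they are non-degenerate for every thin edge. Two distinct polar points are \textbf{aligned} if they are on the same side and have the same angle $t$. When $q$ is even, some alignments are forced: the polar points come in pairs $(w,t)$, $(-w,t)$, which we call \textbf{twins}.

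Our first theorem answers (A) completely.

\begin{theorem}\label{A}
Let $f$ be radial of degree $d$ for the coprime weights $P=(p,q)$, with no singular zero outside the origin. Let $\delta(f)$ be the least integer $\delta\geq0$ such that $f+\eps\theta$ is ambient bi-Lipschitz $V$-trivial near $\eps=0$ whenever $d(P;\theta)\ge d+\delta$. Then
\[
\delta(f)=\begin{cases}
0&\text{if $f$ is Morse with no aligned pair (for instance if $p=q$),}\\
|p-q|-1&\text{if $f$ is Morse and has aligned pairs, all of them twins,}\\
|p-q|&\text{otherwise.}
\end{cases}
\]
Outer triviality gives the same number. If $d(P;\theta)\ge d+\max\{\delta(f),1\}$, the family is ambient trivial along $\R$.
\end{theorem}

Thus the assertion of \cite{MSS} on strictly higher terms holds for a semi-radial $f$ exactly when $|p-q|\le1$ or $f$ is Morse with no aligned pair.

We now allow several edges. If $f$ is Morse, each polar point $c$ determines a half-branch $\gamma_c$ of $\{f=0,\ |f_u|=|f_{\bar u}|\}$, its \textbf{polar arc}. Let $T(f)$ be the sum of the tangency orders $\tord(\gamma_c,\gamma_{c'})$ over all pairs of distinct polar points. The next two theorems address (B).

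\begin{theorem}\label{B}
For a nice IND mixed polynomial $f$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $\theta$ on or above $\Gamma$, the family $f+\eps\theta$ is ambient bi-Lipschitz $V$-trivial near $\eps=0$.
\item[(ii)] The same holds with outer triviality.
\item[(iii)] $f$ is Morse, all aligned pairs are twins, and the polar arcs of each pair of twins have tangency order $1+1/q$.
\end{enumerate}
Condition \textup{(iii)} involves finitely many coefficients, and it is open and dense among the nice IND polynomials with diagram $\Gamma$.
\end{theorem}

\begin{theorem}\label{C}
Let $J$ be an interval, and suppose that $f_\eps=f+\eps\theta$ is nice, IND and Morse with respect to $\Gamma$ for every $\eps\in J$. The following are equivalent.
\begin{enumerate}
\item[(i)] The family is ambient bi-Lipschitz $V$-trivial along $J$.
\item[(ii)] The family is outer bi-Lipschitz $V$-trivial along $J$.
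\item[(iii)] $T(f_\eps)$ is constant on $J$.
\end{enumerate}
\end{theorem}

Corollary \ref{strict} deduces which Morse polynomials are unaffected by all terms strictly above $\Gamma$. Niceness cannot be deleted from Theorems \ref{B} and \ref{C} (Example \ref{ex3}). Without it we prove a sufficient degree bound (Proposition \ref{universal}) and generic stability (Remark \ref{generic}), but we do not have an exact criterion.

Theorem \ref{C} is a real counterpart of results on polar curves of complex surfaces by Neumann and Pichon \cite{NP} and by Parusi\'nski and P\u aunescu \cite{PP}. Our obstructions compare inner and outer distances, an idea taken from the test arcs of Fernandes \cite{Fer} and the arc criterion of Birbrair and Mendes \cite{BM}. Bi-Lipschitz maps are never assumed to be subanalytic.

Section \ref{s2} fixes the terminology. Section \ref{s3} divides $V(f)$ into sheets and constructs the deformations used later. Section \ref{s4} builds the trivialisations, and Section \ref{s5} finds the invariants and completes Theorem \ref{C}. Theorems \ref{A} and \ref{B} are proved in Section \ref{s6}. Section \ref{s7} contains the examples.

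\section{Preliminaries}\label{s2}

\subsection{Diagrams and non-degeneracy}\label{sub:diag}

The support of $u^\alpha\bar u^{\alpha'}v^\beta\bar v^{\beta'}$ is the point $(a,b)=(\alpha+\alpha',\beta+\beta')$. For $P=(p,q)$, let $d(P;\theta)$ be the minimum of $pa+qb$ on the support of $\theta$. A polynomial is \textbf{radial} if $pa+qb$ is constant on its support.

A \textbf{$C$-diagram} $\Gamma$ is a convex polygonal line with rational vertices that runs from the $b$-axis to the $a$-axis. Its edges $\Delta_1,\dots,\Delta_N$ lie on lines $p_ia+q_ib=d_i$, where $P_i=(p_i,q_i)$ is a pair of coprime positive integers and $k_i=p_i/q_i$ decreases with $i$. We say that $\theta$ is \textbf{on or above} $\Gamma$ if $d(P_i;\theta)\ge d_i$ for all $i$, and \textbf{strictly above} if all these inequalities are strict. The part of $f$ supported on an edge or vertex $S$ is written $f_S$. Put
\[
U_i=\{(u,v)\ne0:\ u\ne0\text{ if }i>1,\ \ v\ne0\text{ if }i<N\}.
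\]
A zero is \textbf{singular} if the real differential there has rank less than $2$.

\begin{definition}[\cite{ABS,ES}]
A polynomial $f$ on or above $\Gamma$ is \textbf{IND} if each $f_{\Delta_i}$ has no singular zero in $U_i$ and, for each inner vertex $\nu=\Delta_i\cap\Delta_{i+1}$, $f_\nu$ has no singular zero in $(\C^*)^2$. It is \textbf{nice} if these $f_\nu$ have no zero at all in $(\C^*)^2$.
\end{definition}

We allow any such $\Gamma$, in particular the diagram $\Gamma_{\rm inn}(f)$ used in \cite{MSS}. For $N=1$ niceness is vacuous, and IND means \textbf{semi-radial}.

Suppose that $f$ is nice. Near an axis omitted from $U_i$, a vertex term dominates $f_{\Delta_i}$. Hence the zeros of $f_{\Delta_i}$ in $U_i\cap\mathbb S^3$ lie in a compact subset of $U_i$, uniformly under small changes of the coefficients. So being nice and IND is an open condition.

\subsection{Lipschitz triviality}

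A family $f_\eps=f+\eps\theta$ is \textbf{outer} (respectively \textbf{ambient}) \textbf{bi-Lipschitz $V$-trivial} along $J$ if any two of the germs $(V(f_\eps),0)$, $\eps\in J$, are related by a bi-Lipschitz homeomorphism for the Euclidean distance (respectively, by one of $(\C^2,0)$). We shorten this to outer or ambient trivial. On an interval, these properties are local in $\eps$.

We write $A\lesssim B$ for $A\le CB$ with a constant $C$, and $A\approx B$ if also $B\lesssim A$. Put $z=(u,v)$ and $\X=\{(z,\eps):f_\eps(z)=0\}$.

\begin{lemma}\label{flow}
Suppose that, near $(0,\eps_0)$, the set $\X\setminus\{z=0\}$ is a manifold and $\xi:\X\to\C^2$ is a Lipschitz map vanishing on $\{z=0\}$. If $\partial_\eps+\xi$ is tangent to this manifold, then the family is ambient trivial near $\eps_0$.
\end{lemma}

\begin{proof}
A real Lipschitz function on a subset of a metric space has a Lipschitz extension to the whole space \cite{McS}. Extend each component of $\xi$. The flow of $\partial_\eps+\xi$ is bi-Lipschitz by Gronwall's inequality. It preserves $\{z=0\}$ and the closed set $\X$ by uniqueness of integral curves.
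\end{proof}

\section{Preparatory results}\label{s3}

Throughout this section $f$ and $\theta$ are on or above $\Gamma$, and we work near a point $(0,\eps_0)$.

\subsection{Rescaling}

For small $z\ne0$ put
\[
m_1=\max\{|u|,|v|^{k_1}\},\qquad m_2=\max\{|v|,|u|^{1/k_N}\},\qquad M=\max_{(a,b)\in\Gamma}m_1^am_2^b.
\]
Then $m_1=m_2^\kappa$ for some $\kappa\in[k_N,k_1]$. The function $\kappa\mapsto\min_\Gamma(\kappa a+b)$ is affine between consecutive $k_i$. Therefore
\begin{equation}\label{mono}
m_1^am_2^b\le M\quad\text{for all $(a,b)\in\R^2$ with $p_ia+q_ib\ge d_i$ for every $i$.}
\end{equation}
Set $\hat z=(u/m_1,v/m_2)$ and $\hat f(Z_1,Z_2)=f_\eps(m_1Z_1,m_2Z_2)/M$. The point $\hat z$ and the coefficients of $\hat f$ are bounded.

\begin{lemma}\label{limits}
Every sequence $(z,\eps)\to(0,\eps_0)$ has a subsequence along which one of the following holds.
\begin{enumerate}
\item[(a)] For some $i$, $m_1/m_2^{k_i}\to C\in(0,\infty)$, $\hat f$ tends to a positive multiple of $(f_{\eps_0})_{\Delta_i}(CZ_1,Z_2)$, and $\hat z$ converges in $U_i$.
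\item[(b)] $\hat f$ tends to $(f_{\eps_0})_\nu$ for an inner vertex $\nu$, and $\hat z$ converges in $(\C^*)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\hat z$ converges and that each ratio $m_1/m_2^{k_i}$ converges in $[0,\infty]$. The ratios decrease with $i$. The first is at least $1$ and the last is at most $1$. So either one limit is finite and positive, or two consecutive limits are $\infty$ and $0$. This gives the stated limits of $\hat f$.

If $|u|<m_1$, then $m_2=|v|$ and $m_1=m_2^{k_1}$. If $|v|<m_2$, then $m_1=|u|=m_2^{k_N}$. Hence $\lim\hat z\neq0$, and its first (second) coordinate can vanish only in case (a) with $i=1$ (with $i=N$).
\end{proof}

\subsection{The sheets of the zero set}

From now on in this section $f_{\eps_0}$ is nice and IND, and face functions are those of $f_{\eps_0}$.

We first adjust the ends of $\Gamma$. Suppose that $k_N>1$, and consider the endpoint of $\Gamma$ on the $a$-axis.

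If it is a lattice point, $\Delta_N$ has no lattice point with $b=1$. At a zero $(u,0)\neq0$, the differential of $f_{\Delta_N}$ would then vanish in the $v$-directions and in the radial direction. So there is no such zero.

If it is not a lattice point, $f_{\Delta_N}$ vanishes on $\{v=0\}$. Regularity there gives a point $(a,1)\in\Delta_N$ carrying a term $A(u)v+B(u)\bar v$ with $|A(u)|\ne|B(u)|$ for $u\ne0$. Replace the part of $\Gamma$ to the right of $(a,1)$ by the segment from $(a,1)$ to $(a+1,0)$. Lattice points on or above the old diagram are on or above the new one. The new face function is $A(u)v+B(u)\bar v+C(u)$, so $f_{\eps_0}$ is still nice and IND. The polar points do not change.

The case $k_1<1$ is symmetric. We use the adjusted diagram only to describe the zero set. With it, for every thin edge $\Delta=\Delta_i$, all zeros of $f_\Delta$ in $U_i$ have $v\ne0$. Thus
\[
L_\Delta=\{(w,t):(w,\rme^{\rmi t})\in U_i,\ F_0(w,t)=0\},\qquad F_0(w,t)=f_\Delta(w,\rme^{\rmi t}),
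\]
is compact. Moreover $F_0$ is a submersion along $L_\Delta$, because the weighted Euler field lies in $\ker df_\Delta$ and is transverse to $\{|v|=1\}$. The function
\[
F(w,t,\rho,\eps)=\rho^{-d}f_\eps(\rho^pw,\rho^q\rme^{\rmi t})
\]
is analytic and equals $F_0$ at $(\rho,\eps)=(0,\eps_0)$. By the implicit function theorem, its zeros near $L_\Delta$ are parametrised analytically by $\rho$, $\eps$ and their nearest point $x\in L_\Delta$. This gives a \textbf{thin sheet} of $\X$:
\[
\Psi(x,r,\eps)=\bigl(r^kw(x,\rho,\eps),\ r\rme^{\rmi t(x,\rho,\eps)}\bigr),\qquad r=|v|=\rho^q.
\]
In the same way, an edge with $p=q$ gives a \textbf{conical sheet} $\Psi=r\sigma(x,r,\eps)$, where $r=|z|$ and $\sigma(\cdot,r,\eps)$ is an analytic family of embeddings of a compact curve in $\mathbb S^3$.

Case (b) of Lemma \ref{limits} cannot occur along zeros, by niceness. So the sheets cover $\X\setminus\{z=0\}$ near $(0,\eps_0)$. This is the decomposition of \cite{ABS}. On a sheet other than that of $\Delta_i$, the ratio $|u|/|v|^{k_i}$ tends to $\infty$, or it tends to $0$ and $i>1$. In particular the sheets are disjoint.

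Below, $D$ denotes the distance between two points $(z,\eps)$ and $(z',\eps')$ of $\X$, and primes refer to the second point. We write $|x-x'|$ for distance in $\C\times\R/2\pi\mathbb Z$. Near a point of $L_\Delta$ we also use $x$ as a local coordinate.

\begin{lemma}\label{calc}
Fix a thin sheet, and let $g(x,\rho,\eps)$ be smooth up to $\rho=0$.
\begin{enumerate}
\item[(a)] The function $r^kg$, extended by zero, is Lipschitz on $\X$.
\item[(b)] If the first point is on the sheet, then $D\gtrsim r^k|x-x'|$ when the second is on it too, and $D\gtrsim r^k$ when it is not.
\item[(c)] If $G$ is Lipschitz and $O(r^k)$ on the sheet, then so is $Gg$.
\item[(d)] $|\Psi_r|+|\Psi_\eps|\lesssim1$. For two points of the sheet with the same $r$ and $\eps$,
\begin{equation}\label{outer}
|z-z'|\approx r|\rme^{\rmi t}-\rme^{\rmi t'}|+r^k|x-x'|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
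Extend $g$ to a smooth function $\tilde g(w,t,\rho,\eps)$ supported in a small neighbourhood of $L_\Delta$. The function $|v|^k\tilde g(u/|v|^k,\arg v,|v|^{1/q},\eps)$ has bounded gradient and vanishes on the other sheets. This proves (a), and the choice $g=1$ gives the second part of (b).

Since $r^k$ is Lipschitz, (a) implies $r^k|g-g'|\lesssim D$ on the sheet. This gives (c). Applied to the components of an embedding of $L_\Delta$, it gives the first part of (b). Part (d) follows from (b) and the formula for $\Psi$.
\end{proof}

\subsection{Polar arcs}

A component of $L_\Delta$ on which $t$ is constant is called \textbf{horizontal}. On any other component the polar points are isolated. Near such a point, $t|_{L_\Delta}=t_0\pm x^m$ in a suitable coordinate, and we call $m\geq2$ its \textbf{order}.

If $c$ has order $2$, then $t(\cdot,\rho,\eps)$ has exactly one critical point near $c$. Its critical value $t_c(\rho,\eps)$ is analytic, and its image under $\Psi$ is the polar arc $\gamma_c(r,\eps)$. For distinct $c,c'$ on the same side, Lemma \ref{calc} gives
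\begin{equation}\label{arcs}
|\gamma_c-\gamma_{c'}|\approx r|\rme^{\rmi t_c}-\rme^{\rmi t_{c'}}|+r^k+r^{k'}
\end{equation}
at equal $r$ and $\eps$. As the arcs are Lipschitz in $r=|v|$, this is also the order of the distance from $\gamma_c(r)$ to the arc $\gamma_{c'}$. So pairs that are not aligned have tangency order $1$, while aligned pairs satisfy
\begin{equation}\label{tord}
\tord(\gamma_c,\gamma_{c'})=\min\{k,\ k',\ 1+\ord_r(t_c-t_{c'})\}>1.
\end{equation}

\begin{remark}\label{usc}
The difference $t_c-t_{c'}$ is analytic in $(r^{1/qq'},\eps)$. Hence, for $\eps$ near $\eps_0$, each tangency order is at most its value at $\eps_0$. In a Morse family, $T(f_\eps)$ is therefore constant near $\eps_0$ if and only if every tangency order is.
\end{remark}

If $q$ is even, then $p$ is odd and $F(w,t,-\rho,\eps)=(-1)^dF(-w,t,\rho,\eps)$. So twins of order $2$ satisfy
\begin{equation}\label{twin}
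t_{c'}(\rho,\eps)=t_c(-\rho,\eps).
\end{equation}

At a polar point $c$, the real differential $D_wF_0$ has rank $1$. Let $\lambda_c:\C\to\R$ be the real linear form that vanishes on its image and has $\lambda_c(\partial_tF_0)=1$. Suppose that $c$ has order $2$ and that $F_0$ is deformed to $F_0+s\Theta+O(s^2)$. Differentiating the equation along the moving critical point and applying $\lambda_c$ gives
\begin{equation}\label{var}
t_c(s)=t_c(0)-s\lambda_c(\Theta(c))+O(s^2).
\end{equation}
By \eqref{tord}--\eqref{var}, twins have tangency order at least $1+1/q$. Equality holds if and only if $p-q=1$ or $\lambda_c(F_\rho|_{\rho=0}(c))\ne0$. Here $F_\rho|_{\rho=0}$ is the part of the polynomial of weighted degree $d+1$.

\subsection{Deformations at a polar point}

For a mixed polynomial $\theta$, write $\Theta(w,t)=\theta(w,\rme^{\rmi t})$. A polynomial supported on the segment $\Delta+(0,\delta/q)$ is radial of degree $d+\delta$. It is on or above $\Gamma$ if $\delta\ge0$, and strictly above if $\delta>0$.

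\begin{lemma}\label{jets}
Let $c=(w_0,t_0)$ be a polar point of $\Delta$, let $(\dot w,0)$ span the tangent line of $L_\Delta$ at $c$, and let $\delta\ge0$ be an integer. Each of the following holds for some $\theta$ supported on $\Delta+(0,\delta/q)$.
\begin{enumerate}
\item[(a)] $\lambda_c(\Theta(c))\ne0$. If $\Delta\ne\Delta_1$, the support can be chosen to avoid the left end of the segment.
\item[(b)] $\Theta(c)=0$ and $\lambda_c(D_w\Theta(c)\dot w)\ne0$.
\item[(c)] $\lambda_c(\Theta(c))\ne0$ and $\Theta(c')=0$, where $c'=(w_1,t_0)\neq c$ is a given polar point of $\Delta$ that is not the twin of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each lattice point $(a,b)$ of the segment contributes to $\Theta(\cdot,t_0)$ an arbitrary complex-valued form of degree $a$ in $\re w,\im w$. It suffices to find a real polynomial with the required vanishing and non-vanishing, and to multiply it by a complex number outside $\ker\lambda_c$.

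Suppose first that some polar point of $\Delta$ has $w=0$. Then $\Delta=\Delta_1$. The circle $\{w=0\}$ is not contained in $L_\Delta$, since $t$ has no critical point on it. So $f_\Delta$ has a term with $a=0$. It also has a term with $a=1$, because $D_wF_0\ne0$ at that point. Thus $q=1$, and all affine functions of $w$ are available. These suffice.

Now suppose that all polar points of $\Delta$ have $w\ne0$. Let the lattice points of $\Delta$ have first coordinates $a_0,a_0+q,\dots,a_0+nq$. For real $s$ we have $F_0(sw_0,t_0)=s^{a_0}\chi(s^q)$, where $\chi$ is a polynomial of degree at most $n$ and $\chi(1)=0$. Since $L_\Delta$ is compact, $\chi\not\equiv0$, and so $n\ge1$. The shifted segment therefore has a lattice point with first coordinate $a\in(a_0,a_0+q]$. If $n\ge2$, it also has one with first coordinate $a+q$.

Choose real linear forms $\ell$ and $\ell_0\neq0$ on $\C$ with $\ell(w_0)=1$ and $\ell_0(w_0)=0$. For (a), take $\ell^a$.

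For (b), take $\ell^{a-1}\ell_0$ if $\dot w\notin\R w_0$. Otherwise $\chi'(1)=0$, so $n\ge2$, and we take $\ell^a(\ell^q-1)$.

For (c), if $w_1\notin\R w_0$, arrange that $\ell(w_1)=0$ and take $\ell^a$. If $w_1=sw_0$, then $s^q\ne1$ because $c'$ is neither $c$ nor its twin. So $s^q$ is a second root of $\chi$, $n\ge2$, and we take $\ell^a(\ell^q-s^q)$.
\end{proof}

\begin{lemma}\label{split}
Let $\theta$ satisfy Lemma \ref{jets}(b), and let $t(x,s)$ be the angle on the curve $F_0+s\Theta=0$. Then $t_x(c,s)=Bs+O(s^2)$ with $B\ne0$.

Suppose that $c$ has order $m\ge3$, and put $\mu=s^{1/(m-1)}$. After possibly replacing $\theta$ by $-\theta$, for small $s>0$ the function $t(\cdot,s)$ has a critical point $x_s\to c$, and $|t_{xx}|\approx\mu^{m-2}$ on an interval of length $\approx\mu$ centred at $x_s$.
\end{lemma}

\begin{proof}
The point $c$ lies on all these curves. The tangent vector $(w_x,t_x)$ at $c$ is killed by $dF_0+s\,d\Theta$. Applying $\lambda_c$ gives $t_x(c,s)=-s\lambda_c(d\Theta(w_x,t_x))$, which proves the first claim.

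In a coordinate centred at $c$ we get $t_x=Ax^{m-1}+Bs+O(|x|^m+|xs|+s^2)$ with $A\neq0$. Choose the sign of $\theta$ so that $AB<0$. Then $\mu^{1-m}t_x(\mu X,s)$ is analytic in $(X,\mu)$, and at $\mu=0$ it equals $AX^{m-1}+B$, which has a simple positive root.
\end{proof}

\section{Ambient bi-Lipschitz triviality}\label{s4}

\subsection{A bound for all IND polynomials}

The next result is an edge-by-edge version of the bounds in \cite{FR,FS}, proved by their method of controlled vector fields. It needs neither niceness nor the Morse condition.

\begin{proposition}\label{universal}
Suppose that $f_\eps$ is IND for all $\eps$ in an interval $J$, and that $d(P_i;\theta)\ge d_i+|p_i-q_i|$ for all $i$. Then the family is ambient trivial along $J$.
\end{proposition}

\begin{proof}
Work near $(0,\eps_0)$. Let $E=\operatorname{diag}(m_1,m_1,m_2,m_2)$, and let $A=d\hat f(\hat z)=df_\eps(z)E/M$. By Lemma \ref{limits}, no limit of $\hat z$ is a singular zero of the corresponding limit of $\hat f$. So the $2\times2$ matrix $S=AA^{T}+|f_\eps/M|^2I$ has bounded inverse. Put
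\[
\xi=-EA^{T}S^{-1}\theta/M.
\]
On $\X\setminus\{z=0\}$, the map $df_\eps$ is onto and $df_\eps(\xi)=-\theta$.

Let $m_-$ and $m_+$ be the smaller and the larger of $m_1,m_2$. For $(a,b)$ in the support of $\theta$, inequality \eqref{mono} applies to $(a+1,b-1)$ and to $(a-1,b+1)$. Hence $m_1^am_2^b/M\le m_-/m_+$.

The functions $\log m_1$, $\log m_2$, $\log M$ and $\hat z$ are locally Lipschitz for $z\neq0$, with gradients $O(1/m_-)$. Thus $A$ and $S^{-1}$ are bounded, with gradients $O(1/m_-)$. Likewise $\theta/M$ is $O(m_-/m_+)$, with gradient $O(1/m_+)$. It follows that $|\xi|\lesssim m_-$ and that $\xi$ has bounded gradient in $(z,\eps)$. Lemma \ref{flow} applies.
\end{proof}

\subsection{Families with constant polar contact}

\begin{proposition}\label{suff}
If $f_{\eps_0}$ is nice, IND and Morse, and $T(f_\eps)$ is constant near $\eps_0$, then the family is ambient trivial near $\eps_0$.
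\end{proposition}

\begin{proof}
Divide the sheets into three groups: the thin sheets on one side, those on the other side, and the conical sheet. The groups have disjoint compact sets of limit directions at $0$. So $D\gtrsim|z|+|z'|$ for points in different groups, and it suffices to construct on each group a Lipschitz $\xi=O(|z|)$ as in Lemma \ref{flow}.

On the conical sheet take $\xi=\Psi_\eps$. It is the restriction of a map $|z|g(z/|z|,|z|,\eps)$ with $g$ smooth, so it is Lipschitz.

Now consider the thin sheets on one side. By the Morse lemma with parameters, we can reparametrise the curves, smoothly in $(\rho,\eps)$, so that near each polar point $c$
\[
t=t_c(\rho,\eps)\pm x^2
\]
in a fixed coordinate $x$. Lemma \ref{calc} remains valid. We first choose the angular component of $\xi$ and then solve for the rest.

\emph{Step 1: the speeds of the polar arcs.} The function $h_c=r\,\partial_\eps t_c$ is $O(r)$ and Lipschitz in $(r,\eps)$. We claim that, at equal $r$ and $\eps$,
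\begin{equation}\label{compat}
|h_c-h_{c'}|\lesssim|\gamma_c-\gamma_{c'}|.
\end{equation}
This is clear if $c,c'$ are not aligned. If they are, their tangency order $\beta$ is constant near $\eps_0$, by Remark \ref{usc}. So $t_c-t_{c'}=r^{\beta-1}g$ with $g$ analytic in $(r^{1/qq'},\eps)$, and the left side of \eqref{compat} is $O(r^\beta)$. Either $\beta=\min\{k,k'\}$ or $g(0,\eps_0)\ne0$. In both cases the right side is $\gtrsim r^\beta$, by \eqref{arcs}.

\emph{Step 2: the angular component.} Let $Z_c$ be the part of the sheet near $c$ where $|x|\le r^{k-1}$. By \eqref{outer},
\[
|z-\gamma_c(r,\eps)|\lesssim r^{2k-1}=o(r^k)\quad\text{on }Z_c.
\]
Define $H=h_c$ on $Z_c$ and $H=0$ on $\{z=0\}$. Take one point in $Z_c$ and one in $Z_{c'}$, with $c\ne c'$ and $r'\le r$. Then
\[
|\gamma_c(r,\eps)-\gamma_{c'}(r,\eps)|\le CD+o(r^k+r^{k'}).
\]
By \eqref{arcs}, the last term can be absorbed in the left side. Now \eqref{compat} gives $|H-H'|\lesssim D$. So $H$ is Lipschitz, and we extend it to a Lipschitz function on the whole group. The extension satisfies $|H|\lesssim r$.

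\emph{Step 3: the vector field.} Put $\zeta=0$ on the sets $Z_c$ and $\zeta=(H/r-t_\eps)/t_x$ elsewhere. Define
\[
\xi=\Psi_\eps+\zeta\Psi_x=\bigl(r^kw_\eps+r^k\zeta w_x,\ \rmi Hv/|v|\bigr).
\]
Then $\partial_\eps+\xi$ is tangent to $\X$. The second component of $\xi$ is Lipschitz because $|H|\lesssim|v|$. By Lemma \ref{calc}, it remains to show that $r^k\zeta$ is $O(r^k)$ and Lipschitz on each sheet. By part (b) of that lemma, we may check this over each member of a finite open cover of $L_\Delta$.

For $r\le r'$ we have
\[
|r^{k-1}H-r'^{\,k-1}H'|\lesssim|H-H'|+r(r'^{\,k-1}-r^{k-1})\lesssim D.
\]
So $r^{k-1}H$ is Lipschitz and $O(r^k)$. Away from the polar points $1/t_x$ is smooth, and Lemma \ref{calc}(a),(c) give the claim there.

Near a polar point $c$, we have $r^k\zeta=\pm Q/2$, where $Q=r^{k-1}K/x$ and $K=H-h_c$. The function $K$ is Lipschitz and vanishes on $Z_c$. So \eqref{outer} gives $|K|\lesssim rx^2+r^k|x|$. Since $|x|>r^{k-1}$ wherever $K\neq0$, we obtain
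\[
|K|\lesssim rx^2,\qquad |Q|\lesssim r^k|x|.
\]
The second bound gives $|Q-Q'|\lesssim D$ if $r/r'\notin[\frac12,2]$. By Lemma \ref{calc}(b), it gives the same if $|x-x'|\ge\frac12\max\{|x|,|x'|\}$. In the remaining case $r\approx r'$ and $|x|\approx|x'|$. Then either $Q=Q'=0$, or $|x|\gtrsim r^{k-1}$ and
\begin{align*}
|Q-Q'|&\lesssim\frac{r^{k-1}}{|x|}|K-K'|+rx^2\Bigl|\frac{r^{k-1}}x-\frac{r'^{\,k-1}}{x'}\Bigr|\\
&\lesssim D+r^k|x-x'|+|r-r'|\lesssim D.\qedhere
\end{align*}
\end{proof}

\section{Necessary conditions for outer equivalence}\label{s5}

In this section $f$ and $g$ are nice and IND, and $\phi:(V(f),0)\to(V(g),0)$ is an outer bi-Lipschitz homeomorphism. It is also bi-Lipschitz for the inner distance $d_{\rm inn}$, and $|\phi(z)|\approx|z|$.

\subsection{Horizontal components are detected by area}

On a thin sheet, $\Psi_r$ is bounded, and $d|v|$ takes the value $1$ on $\Psi_r$ and $0$ on $\Psi_x$. So the area element is $\approx|\Psi_x|\,dx\,dr$, that is,
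\begin{equation}\label{area}
\approx(r|t_x|+r^k)\,dx\,dr.
\end{equation}
Hence a component of $V(f)\setminus\{0\}$ has area $o(r^2)$ in the ball of radius $r$ if it comes from a horizontal component. Every other component, including those of the conical sheet, has area $\approx r^2$. Since $\phi$ changes areas by bounded factors, we obtain the following.

\begin{lemma}\label{horiz}
The polynomials $f$ and $g$ have the same number of horizontal components.
\end{lemma}

\subsection{Polar arcs are Lipschitz invariants}

Assume in this subsection that there are no horizontal components. A sequence $z_n=\Psi(x_n,r_n)$ \textbf{tends to} $c\in L_\Delta$ if $r_n\to0$ and $x_n\to c$. We often drop the index $n$.

\begin{lemma}\label{inner}
Let $z_n$ tend to $c$ on a thin sheet.
\begin{enumerate}
\item[(a)] If $d_{\rm inn}(z_n,z_n')=o(r_n)$, then $z_n'$ tends to $c$.
\item[(b)] If $z_n'$ tends to $c$ and $r_n'=r_n$, then
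\[
d_{\rm inn}(z,z')\approx r\osc_{[x,x']}t(\cdot,\rho)+r^k|x-x'|=o(r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A path of length $o(r)$ from $z$ stays in the sheet. Along it $\arg v$ varies by $o(1)$, and hence so does $t(x,0)$. Since $t(\cdot,0)$ is constant on no arc, $x$ tends to $c$ uniformly along the path. This proves (a).

Some $x$-derivative of $t$ is non-zero near $c$, so $t(\cdot,\rho)$ has boundedly many intervals of monotonicity there. The path with constant $r$ then gives the upper bound in (b).

Conversely, consider a path of length $\ell=o(r)$ from $z$ to $z'$. Its coordinate stays near $c$, so it takes every value $x''\in[x,x']$. Its radius stays within $\ell$ of $r$. Lemma \ref{calc}(d) gives $|\Psi(x'',r)-z|\lesssim\ell$, and \eqref{outer} gives the lower bound.
\end{proof}

\begin{definition}
A \textbf{pinch} is a sequence of pairs of distinct points $z_n,z_n'\to0$ of the surface with
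\[
|z_n-z_n'|=o(d_{\rm inn}(z_n,z_n')),\qquad d_{\rm inn}(z_n,z_n')=o(|z_n|).
\]
The outer distance is its \textbf{width} and the inner distance is its \textbf{length}. It is a pinch \textbf{at $c$} if $z_n$ tends to $c$.

The point $c$ is \textbf{pinched} if there are pairs $z(r),z'(r)$, defined for all small $r>0$ and with $z(r)$ of radius $r$, that form a pinch at $c$ along every sequence $r\to0$.
\end{definition}

The map $\phi$ sends pinches to pinches and changes widths and lengths by bounded factors.

We can \emph{level} a pinch by replacing $z'=\Psi(x',r')$ with $\Psi(x',r)$. This moves $z'$ along a path of length $O(|z-z'|)$. So the result is a pinch with asymptotically the same length, and the width grows by at most a constant factor. In particular the conical sheet has no pinch, since its rescaled sections converge smoothly to an embedded curve.

On a thin sheet, \eqref{outer} and Lemma \ref{inner} show that for a levelled pinch, $t(\cdot,\rho)$ is eventually not monotone on $[x,x']$. Thus pinches occur only at polar points.

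\begin{lemma}\label{width}
Let $c$ have order $m$, and let $0<\eta<1/q$. If $m$ is even, then $c$ is pinched by pairs of length $\approx r^{1+\eta}$ and width $\approx r^{k+\eta/m}$. Conversely, if a pinch at $c$ has length $\approx r^{1+\eta}$, then $m$ is even and the width is $\gtrsim r^{k+\eta/m}$.
\end{lemma}

\begin{proof}
We have $t=t_0\pm x^m+O(\rho)$, with $\rho=o(r^\eta)$ and $1+\eta<k$. For even $m$, choose $x<0<x'$ where $t=t_0\pm r^\eta$. Then $|x|\approx|x'|\approx r^{\eta/m}$, and the first claim follows from \eqref{outer} and Lemma \ref{inner}.

For the converse, level the pinch. The oscillation of $t$ on $[x,x']$ is $\approx r^\eta$, while its end values differ by $o(r^\eta)$. The same then holds for the function $x^m$. So $m$ is even, $x$ and $x'$ have opposite signs, and $|x-x'|\approx r^{\eta/m}$. Now apply \eqref{outer}.
\end{proof}

\begin{proposition}\label{transfer}
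To each pinched point $c$ of $f$ corresponds a polar point $\pi(c)$ of $g$, such that a sequence tends to $c$ if and only if its image tends to $\pi(c)$. If one of $c,\pi(c)$ has even order, then the two points have the same order and the same $k$. In particular, $\pi$ is a bijection between the polar points of order $2$.
\end{proposition}

\begin{proof}
The continuous path $\alpha(r)=\phi(\Psi(c,r))$ lies in one sheet of $V(g)$. By Lemma \ref{inner}(b), it is at inner distance $o(r)$ from the image of the pinching pair. So this sheet is thin, and by Lemma \ref{inner}(a) every limit value of the $x$-coordinate of $\alpha$ is a polar point. The set of limit values is connected, so it is a single point $\pi(c)$.

A sequence that tends to $c$ is at inner distance $o(r)$ from the path $\Psi(c,\cdot)$, so its image tends to $\pi(c)$. The path $\alpha$ attains every small radius. Hence a sequence that tends to $\pi(c)$ is at inner distance $o(r)$ from $\alpha$, and its preimage tends to $c$. In particular $\pi$ is injective.

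Suppose that one of the two points has even order. Apply Lemma \ref{width} through $\phi$ and through $\phi^{-1}$. It shows that both orders $m,m'$ are even and that $k+\eta/m=k'+\eta/m'$ for all small $\eta>0$. So $k=k'$ and $m=m'$. The last assertion follows by exchanging $f$ and $g$.
\end{proof}

\begin{proposition}\label{Tinv}
If $f$ and $g$ are Morse, then $T(f)=T(g)$.
\end{proposition}

\begin{proof}
Near a polar point $c$ of $f$, write $t=t_c(\rho)\pm x^2$ and take the two points $x=\pm r^{2(k-1)/3}$. They form a pinch of width $\approx r^{1+5(k-1)/3}$ and length $\approx r^{1+4(k-1)/3}=o(r^k)$. They lie within $o(r^k)$ of $\gamma_c(r)$.

Level the image pinch. The angle is not monotone between its two points, so the arc joining them at constant radius meets $\gamma_{\pi(c)}$. By \eqref{outer} and Lemma \ref{inner}(b), this arc has diameter $o(r^k)$. Hence
\[
\operatorname{dist}\bigl(\phi(\gamma_c(r)),\gamma_{\pi(c)}\bigr)=o(r^k).
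\]
Since $|\gamma_c(r)-\gamma_{c'}(r)|\gtrsim r^k+r^{k'}$, the arcs $\gamma_{\pi(c)}$ and $\gamma_{\pi(c')}$ contain points of norm $\approx r$ at distance $\lesssim|\gamma_c(r)-\gamma_{c'}(r)|$. So their tangency order is at least $\tord(\gamma_c,\gamma_{c'})$. This gives $T(g)\ge T(f)$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Clearly (i) implies (ii). Proposition \ref{Tinv} shows that (ii) implies (iii), and Proposition \ref{suff} shows that (iii) implies (i).
\end{proof}

\section{Stability and the order of determinacy}\label{s6}

By Theorem \ref{C} and Remark \ref{usc}, a Morse family is not outer trivial near $\eps_0$ if even one tangency order is non-constant there. We use this repeatedly.

\subsection{Deformations on or above the diagram}

\begin{proof}[Proof of Theorem \ref{B}]
The Morse condition is open. Condition (iii) says in addition that each tangency order takes its least possible value, which is $1+1/q$ for twins and $1$ for other pairs. It depends only on the terms of degrees $d_i$ and $d_i+1$ for the weights $P_i$, and it is open by the discussion after \eqref{var}. So under (iii), $T(f_\eps)$ is constant for small $\eps$, and Proposition \ref{suff} gives (i). Clearly (i) implies (ii).

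Suppose that (iii) fails. In each of the following cases we find a $\theta$ that violates (ii).

\emph{Case 1: there is a horizontal component.} Apply Lemma \ref{jets}(b) with $\delta=0$ at one of its points. By Lemma \ref{split}, this component is not horizontal for small $\eps\ne0$. No other component becomes horizontal. So Lemma \ref{horiz} excludes triviality.

\emph{Case 2: there is no horizontal component, but some polar point has order $m\ge3$.} Use Lemmas \ref{jets}(b) and \ref{split} with $\delta=0$. For small $\eps>0$ a new polar point of order $2$ appears, and the old ones persist. Proposition \ref{transfer} excludes triviality.

\emph{Case 3: $f$ is Morse, and some aligned $c,c'$ are not twins.} If they belong to the same edge, use Lemma \ref{jets}(c) with $\delta=0$. Otherwise let $c$ be the point with the smaller $k$. Its edge is to the right of the other one, so Lemma \ref{jets}(a) with $\delta=0$ gives a $\theta$ whose support misses the edge of $c'$. In both situations, \eqref{var} shows that the two angles differ for small $\eps\ne0$. The tangency order drops to $1$.

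\emph{Case 4: $f$ is Morse, and some twins have tangency order greater than $1+1/q$.} Then $\lambda_c(F_\rho|_{\rho=0}(c))=0$. Lemma \ref{jets}(a) with $\delta=1$ makes this number non-zero for $\eps\ne0$. The tangency order drops to $1+1/q$.

It remains to prove density. Apply these deformations in turn, with small enough parameters. Case 1 lowers the number of horizontal components. Once there are none, Rolle's theorem bounds the number of polar points of all nearby polynomials, so Case 2 can be repeated only finitely often. Cases 3 and 4 then bring the tangency orders to their least values, one pair at a time.
\end{proof}

\begin{corollary}\label{strict}
Let $f$ be nice, IND and Morse. The family $f+\eps\theta$ is ambient (or outer) trivial along $\R$ for every $\theta$ strictly above $\Gamma$ if and only if every aligned pair satisfies
\[
\min\{k,k'\}\le1+\frac1{\max\{q,q'\}}.
\]
\end{corollary}

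\begin{proof}
Such a $\theta$ does not change the polar points. Let $c,c'$ be aligned, with $q\ge q'$. Then $\ord_r(t_c-t_{c'})\ge1/q$. If the inequality holds, \eqref{tord} equals $\min\{k,k'\}$ for all $\theta$ and $\eps$. Theorem \ref{C} then gives sufficiency.

Suppose that the inequality fails for $c,c'$. By \eqref{var}, the coefficient of $r^{1/q}$ in $t_c-t_{c'}$ is an affine function of $\eps$. Lemma \ref{jets} with $\delta=1$ makes it non-constant, as follows. If the two edges coincide, use part (c). If $q>q'$, use part (a) at $c$. If the edges differ and $q=q'$, let $c$ have the smaller $k$ and use part (a). The support of $\theta$ then lies at height $1/q$ over a point of $\Gamma$ outside the edge of $c'$, so $\theta$ has degree greater than $d'+1$ for that edge.

The coefficient now vanishes for exactly one $\eps$, and the tangency order jumps there.
\end{proof}

\subsection{Radial polynomials}

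\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $p\ge q$. The polynomial $f$ is nice and IND for the diagram with the single edge $pa+qb=d$.

\emph{Upper bounds.} In the first case all tangency orders equal $1$ for small $\eps$, and for all $\eps$ if $d(P;\theta)>d$. Theorem \ref{C} applies.

In the other two cases $p>q$. Proposition \ref{universal} gives triviality along $\R$ when $d(P;\theta)\ge d+p-q$, which is the bound claimed in the third case.

In the second case $q$ is even and $p-q$ is odd. If $p-q=1$, then $\delta(f)=0$ by Theorem \ref{B}. If $p-q\ge3$ and $d(P;\theta)\ge d+p-q-1$, then $t_c(\rho,\eps)=t_c(0,0)+O(\rho^{p-q-1})$. This exponent is even, so \eqref{twin} gives $t_c-t_{c'}=O(\rho^{p-q})=O(r^{k-1})$ for twins. Their tangency order is $k$ for every $\eps$, and Theorem \ref{C} gives triviality along $\R$.

\emph{Lower bounds.} We construct families that are not outer trivial near $\eps=0$. If $p-q=1$, only the third case needs one, and Theorem \ref{B} provides it. So let $p-q\ge2$. Since $f$ is radial, its angle function $t$ does not depend on $\rho$. If $f$ is Morse, its aligned pairs therefore have tangency order $k$.

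In the second case, apply Lemma \ref{jets}(a) with the odd number $\delta=p-q-2$. By \eqref{twin} and \eqref{var}, the chosen twins have tangency order $1+\delta/q<k$ for $\eps\ne0$.

In the third case, put $\delta=p-q-1$ and $s=\eps\rho^\delta$, where $\eps>0$ is arbitrary and fixed. Note that $r^{k-1}=o(s)$. For $\theta$ given by Lemma \ref{jets} we have exactly $F=F_0+s\Theta$. There are three possibilities.

(1) \emph{$f$ is Morse and has an aligned pair that are not twins.} By Lemma \ref{jets}(c) and \eqref{var}, we can lower its tangency order to $1+\delta/q<k$.

(2) \emph{There is a horizontal component.} Apply Lemma \ref{jets}(b) at one of its points. By Lemma \ref{split} and analyticity, $\int|t_x|\,dx\approx s$ on this component. By \eqref{area}, its area in the ball of radius $r$ is $\approx r^{2+\delta/q}$, and $2+\delta/q<k+1$. For $f$, every horizontal component has area $\approx r^{k+1}$. All other components have area $\approx r^2$ for both polynomials. So $V(f_\eps)\setminus\{0\}$ has fewer components of area $O(r^{k+1})$ than $V(f)\setminus\{0\}$.

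(3) \emph{There is no horizontal component, and some $c$ has order $m\ge3$.} Take $\theta$, $\mu$ and $x_s$ from Lemma \ref{split}. Put
\[
\mu_0=r^{(k-1)/(m-1)},\qquad \Lambda=\mu/\mu_0\to\infty,\qquad y=\mu_0\Lambda^{7/3-m}=o(\mu).
\]
Choose two points of radius $r$ with equal angle, on opposite sides of $x_s$ and at parameter distance $\approx y$ from it. Their outer distance is $\approx r^ky$. By Lemma \ref{inner}, their inner distance is
\[
\approx r\mu^{m-2}y^2=\Lambda^{1/3}r^ky=r^k\mu_0\Lambda^{8/3-m}=o(r^k\mu_0).
\]
So $c$ is pinched for $f_\eps$, with length $o(r^k\mu_0)$.

Suppose that $V(f_\eps)$ is outer equivalent to $V(f)$. Then $V(f)$ has a pinch of length $o(r^k\mu_0)$ at $\pi(c)$. The angle function of $f$ does not depend on $\rho$, so it is not monotone near $\pi(c)$. Thus $\pi(c)$ has even order, and this order is $m$ by Proposition \ref{transfer}.

Level this pinch. Its coordinates $x,x'$ have opposite signs. With $Y=\max\{|x|,|x'|\}$, its width is $\gtrsim r^kY$ and its length is $\approx rY^m+r^kY$. The width is negligible compared with the length, so $Y/\mu_0\to\infty$. Then the length is not $o(r^k\mu_0)$, a contradiction.
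\end{proof}

\section{Examples and final remarks}\label{s7}

\begin{example}\label{ex1}
Let $f$ and $\theta$ be as in \eqref{counter}. The zeros of $f$ other than the origin have $uv\ne0$. They are regular, because $D_u\re f\ne0$, $D_u\im f=0$ and $D_v\im f\ne0$ there. The surface $V(f+\eps\theta)$ is
\[
u=r^3\rme^{\rmi x},\qquad v=r\rme^{\rmi t},\qquad \sin2t=-\eps r\cos x.
\]
Its section $|v|=r$ consists of four closed curves. Their length is $\approx r^3$ for $\eps=0$ and $\approx r^2$ otherwise. This gives the areas stated in the introduction, and it contradicts Theorem 1.1 of \cite{MSS}.

The obstruction locus of $f$ is the origin, since $V(f)\cap\{v=0\}=\{0\}$. So the example also contradicts Theorem 3.1 of \cite{MSS}, on which the proof there relies. Theorem \ref{A} gives $\delta(f)=2$.
\end{example}

\begin{example}
The failure is not limited to special polynomials. Let $f=|u|^2+\rmi\re(u^2)-v|v|^4$, which is radial for $P=(5,2)$. Its zeros other than the origin have $v\ne0$, where $D_vf$ is invertible. The curve $L_\Delta$ is parametrised by $x=\arg w$, with $t=\arctan(\cos2x)$. So $f$ is Morse, and its aligned pairs are two pairs of twins. These properties persist for all nearby radial polynomials of the same type. Each of them has $\delta(f)=2$, and so has a non-trivial deformation by strictly higher terms.

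On the other hand, suppose that each thin face function of a nice IND polynomial is holomorphic in its variable of larger weight. Then $D_wF_0$ cannot have rank $1$, so there are no polar points. By Theorem \ref{C}, both conclusions of \cite[Theorem 1.1]{MSS} hold for such polynomials, with any number of edges.
\end{example}

\begin{example}\label{ex3}
We show that niceness is needed. Write $u=u_1+\rmi u_2$, and put
\[
f=u_1^3|v|^{10}\im(v^2)-|u|^6+|v|^{36}+\rmi u_2\bigl(|u|^2|v|^{12}+|v|^{28}\bigr),\qquad\theta=u_1^4|v|^{10}.
\]
The diagram has vertices $(0,36)$, $(3,12)$, $(6,0)$, and $\theta$ is strictly above it. The zeros of the edge functions in $U_1$ and $U_2$ have $u_2=0$ and satisfy $u_1^3\sin2t=-r^{24}$ and $u_1^3=r^{12}\sin2t$ respectively. The differential in $u$ is invertible at all of them. The zeros of the vertex function in $(\C^*)^2$ are $u_2=\sin2t=0$, and they are regular. So $f$ is IND and has no polar points, but it is not nice.

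Outside the origin, $V(f+\eps\theta)$ is given by $u_2=0$ and
\[
\sin2t=u_1^3r^{-12}-r^{24}u_1^{-3}-\eps u_1r^{-2}.
\]
For $\eps=0$ it consists of two graphs $u_1=\chi(r,t)$, one for each sign of $u_1$, with $|\chi|\lesssim r^4$. Implicit differentiation gives $|\chi_r|\le8|\chi|/r$, so pinches can be levelled at constant $t$. It also shows that $|\chi_t|\lesssim r^4$ where $|\sin2t|\ge\frac12$, and that $\chi$ is locally monotone in $t$ where $|\sin2t|<1$. Hence short arcs of constant radius have length comparable to their chords, and $V(f)$ has no pinch.

For $\eps>0$, put $u_1=r^5y$, so that $\sin2t=r^3(y^3-\eps y)-r^9y^{-3}$. Let $y_0=\sqrt{\eps/3}$. Take the point with $y=y_0/2$ and $t$ near $0$, and the point with $y>y_0$ that has the same $r$ and $t$. Their outer distance is $\approx r^5$, and the arc between them at constant radius has length $\approx r^4$. Any path of length $O(r^4)$ between them crosses $y=y_0$, where the angle differs from theirs by $\approx r^3$. So their inner distance is $\approx r^4$, and they form a pinch. Thus $V(f+\eps\theta)$ is not outer equivalent to $V(f)$.
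\end{example}

\begin{remark}\label{generic}
Property (i) of Theorem \ref{B} is still generic without niceness. By Proposition \ref{universal}, there is an $n=n(\Gamma)$ such that terms of total degree greater than $n$ do not affect the ambient type of an IND polynomial. By the Lipschitz stratification and isotopy theorems \cite{Par}, the parameter space of a semialgebraic family of set germs has a finite semialgebraic partition such that the ambient bi-Lipschitz type is constant on each part. Apply this to the IND polynomials with diagram $\Gamma$ and degree at most $n$. The union of the interiors of the parts is open and dense, and (i) holds whenever the truncation of $f$ lies in it.
\end{remark}

\end{document}
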